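\documentclass[11pt,a4paper]{amsart}
\usepackage[british]{babel}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ta}{\mathsf{a}}
\newcommand{\tb}{\mathsf{b}}
\newcommand{\ts}{\mathsf{s}}
\newcommand{\tm}{\mathsf{t}}
\newcommand{\tx}{\mathsf{x}}
\newcommand{\ty}{\mathsf{y}}

\begin{document}

\title{Locally finite coalgebras and bounded multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture of Shestakov states that all coalgebras of a variety of non-associative algebras are locally finite if and only if the variety admits the locally nilpotent radical. We show that both implications fail over every field. In characteristic zero, both fail even for finitely based varieties.

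Our tool is a linear form of the affine boundedness of Schneider and Zumbr\"agel. Over an infinite field it yields a characterisation of the varieties whose coalgebras are locally finite. We deduce that, over such a field, the conjecture does hold for every variety in which squares of ideals are ideals. This is no longer true with cubes in place of squares.
\end{abstract}

\maketitle

\section{Introduction}

A coalgebra is called locally finite if each of its elements lies in a finite-dimensional subcoalgebra. By the fundamental theorem of coalgebras, every coassociative coalgebra is locally finite \cite{Swe69}. Without coassociativity, the outcome depends on the identities of the dual algebra. Michaelis \cite{Mic80} found a Lie coalgebra that is not locally finite, whereas Anquela, Cort\'es and Montaner \cite{ACM94} proved the theorem for alternative and for Jordan coalgebras. Santos Filho, Murakami and Shestakov \cite{SMS21a} extended it to further varieties. It fails for right alternative coalgebras \cite{SMS21b,KUZ22} and for Novikov coalgebras \cite{KUZ22}. These results run parallel to a classical list in radical theory: associative, alternative and Jordan algebras admit the locally nilpotent radical, while Lie algebras and right alternative algebras do not, cf.~\cite{ZSSS82}. Shestakov conjectured that \emph{all coalgebras of a variety are locally finite if and only if the variety admits the locally nilpotent radical}, see \cite{SMS21b}. As far as we know, the conjecture has so far been verified only for particular varieties and families of varieties.

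In this paper we disprove both implications. Over every field there is a finitely based variety whose coalgebras are locally finite and which does not admit the radical (Theorem~\ref{thm:first.example}). Over every field there is also a variety consisting of locally nilpotent algebras that has a coalgebra which is not locally finite (Theorem~\ref{thm:second.example}). Such a variety can be chosen finitely based whenever the field has an element of infinite multiplicative order (Theorem~\ref{thm:third.example}). On the positive side, over an infinite field we characterise the varieties whose coalgebras are locally finite (Theorem~\ref{thm:criterion}). We then prove the conjecture for all $2$-varieties, and one of its implications for all $s$-varieties (Theorem~\ref{thm:s.varieties}). Here an $s$-variety is one in which the $s$-th power of every ideal is an ideal \cite{Zwi71}. Since our first counterexample is a $3$-variety, the other implication stops at $s=2$.

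The method comes from the work of Schneider and Zumbr\"agel \cite{SZ17} on profinite algebras. They call an algebra affinely bounded if every composite of translations can be represented by a term of bounded size, and they prove that an affinely bounded Stone topological algebra over a compact signature is profinite. Local finiteness of a coalgebra is the linear counterpart of profiniteness of its dual, and our first counterexample is affinely bounded in the linear sense. To obtain a necessary and sufficient condition, we let the bound depend on the rate at which new arguments may enter a composite of multiplications. The radical only controls composites in a fixed finite set of arguments, and our other counterexamples exploit this difference. We also use several known devices. The description of subcoalgebras by multiplication operators is that of \cite{ACM94}, and the algebra $W/K$ below is a universal multiplication envelope in the sense of \cite{Jac68}. Criteria such as Proposition~\ref{prop:radical} go back to Zhevlakov, Dorofeev \cite{Dor71} and Anderson \cite{And71}; we include a proof for completeness. Encoding a computation in finitely many identities is a standard technique, surveyed in \cite{KS95}.

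The boundedness conditions are introduced in Section~\ref{sec:boundedness}. Section~\ref{sec:coalgebras} relates them to local finiteness of coalgebras, and Section~\ref{sec:radical} to the locally nilpotent radical. The counterexamples are constructed in Section~\ref{sec:examples}. In Section~\ref{sec:applications} we apply the positive results to some classical varieties.

\section{Bounded multiplication}\label{sec:boundedness}

We begin with some notation. Let $F$ be a field and $\N=\{1,2,\ldots\}$. An \emph{algebra} is an $F$-vector space $A$ with a bilinear product; neither associativity nor a unit is assumed. We write $A^n$ for the span of all products of $n$ elements, with any bracketing. The algebra $A$ is \emph{nilpotent} if $A^n=0$ for some $n$, \emph{locally nilpotent} if its finitely generated subalgebras are nilpotent, and \emph{metabelian} if $A^2A^2=0$. For $s\geq 2$, a variety is an \emph{$s$-variety} if $I^s$ is an ideal of $A$ whenever $A$ is a member and $I$ is an ideal of $A$.

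For a vector space $V$, let $W(V)$ be the tensor algebra of $V\oplus V$. We denote its generators by $L_v$ and $R_v$; they depend linearly on $v\in V$. A \emph{word} of length $n$ is a product $T^1_{v_1}\cdots T^n_{v_n}$ with $T^i\in\{L,R\}$. Its \emph{pattern} is the string $T^1\cdots T^n$, and $v_i$ is its $i$-th \emph{argument}. Length defines a grading of $W(V)$. If $A$ is an algebra, then $W(A)$ acts on $A$ from the left by $L_ay=ay$ and $R_ay=ya$. Conversely, a left $W(V)$-module $M$ gives a metabelian algebra $V\ltimes M$ on the space $V\oplus M$, with product
\[
(v+m)(v'+m')=L_vm'+R_{v'}m .
\]

In the rest of this section $F$ is infinite and $\cV$ is a variety containing a non-zero algebra. Thus $\cV$ is defined by its homogeneous identities, and these have degree at least $2$. Let $f(x_1,\ldots,x_r)$ be such an identity, of degree $d$, and let $a_1,\ldots,a_r$ be elements of an algebra $A$. View the monomials of $f$ as binary trees. Every occurrence of $x_i$ determines a word in $W(A)$: follow the path from the root to this occurrence and record at each step the multiplication by the other factor, evaluated at $a_1,\ldots,a_r$. Adding these words, with the coefficients they have in $f$, gives an element $D_if(a_1,\ldots,a_r)$ of $W(A)$. For $y\in A$, its value at $y$ is the coefficient of $\lambda$ in $f(a_1,\ldots,a_i+\lambda y,\ldots,a_r)$.

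Let $\partial_if(a_1,\ldots,a_r)$ be the contribution of the paths of the greatest possible length $d-1$. The arguments of these words are among $a_1,\ldots,a_r$, so the expression makes sense in $W(V)$ for any vector space $V$. Each remaining path gives a shorter word with an argument in $A^2$. We define $K(V)$ to be the two-sided ideal of $W(V)$ generated by all $\partial_if(v_1,\ldots,v_r)$, where $f$ ranges over the homogeneous identities of $\cV$ and $v_1,\ldots,v_r\in V$. This ideal is graded, and every linear map $V\to V'$ takes $K(V)$ into $K(V')$.

\begin{lem}\label{lem:envelope}
The following hold:
\begin{enumerate}
\item For a left $W(V)$-module $M$, we have $V\ltimes M\in\cV$ if and only if $K(V)M=0$.
\item Let $A\in\cV$ and let $w\in K(A)$ be homogeneous of degree $n$. Then $w$ acts on $A$ as a linear combination of words of length less than $n$, each having an argument in $A^2$.
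\end{enumerate}
\end{lem}

\begin{proof}
In $V\ltimes M$ we have $VV=MM=0$, and therefore
\[
f(v_1+m_1,\ldots,v_r+m_r)=\sum\nolimits_i\partial_if(v_1,\ldots,v_r)\,m_i .
\]
This proves (1). If $A\in\cV$, then $D_if(a_1,\ldots,a_r)$ annihilates $A$ because $F$ is infinite. Hence (2) holds for the generators of $K(A)$, and so for all its homogeneous elements.
\end{proof}

Now let $V$ have a basis $e_1,e_2,\ldots$, and put $W=W(V)$ and $K=K(V)$. We write $W_n$ for the component of degree $n$ and call a word \emph{basic} if its arguments are basis vectors. For a non-decreasing function $g\colon\N\to\N$, let $J_g$ be the span of the basic words in which, for some $i$, the $i$-th argument is a vector $e_j$ with $j>g(i)$. This is a graded right ideal of $W$.

\begin{definition}
We say that $\cV$ is \emph{bounded along $g$} if $W_n\subseteq K+J_g$ for some $n$. We call $\cV$ \emph{locally bounded} if it is bounded along every constant function.
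\end{definition}

The stronger condition $W_n\subseteq K$ would allow us to shorten every long word, and is the direct analogue of affine boundedness. Local boundedness has a simple algebraic meaning.

\begin{lem}\label{lem:locally.bounded}
The following are equivalent:
\begin{enumerate}
\item $\cV$ is locally bounded.
\item For every $k$ there is $n$ such that all words of length $n$ with arguments among $e_1,\ldots,e_k$ lie in $K$.
\item Every metabelian algebra in $\cV$ is locally nilpotent.
\end{enumerate}
\end{lem}

\begin{proof}
(1)$\Longleftrightarrow$(2). Let $g$ have constant value $k$. Then $J_g$ is spanned by the basic words involving some $e_j$ with $j>k$, so (2) implies (1). For the converse, apply the projection of $V$ that fixes $e_1,\ldots,e_k$ and kills the other basis vectors. It preserves $K$ and annihilates $J_g$.

(2)$\Longrightarrow$(3). Let $a_1,\ldots,a_k$ be elements of a metabelian algebra $A\in\cV$, and choose $n$ as in (2). A non-zero monomial of degree at least $n+2$ in these elements has the form $w(a_ia_j)$, where $w$ is a word of length at least $n$ with arguments among $a_1,\ldots,a_k$. Then $w\in K(A)$. Words with an argument in $A^2$ annihilate $A^2$, so the monomial vanishes by Lemma~\ref{lem:envelope}(2).

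(3)$\Longrightarrow$(2). The metabelian algebra $V\ltimes(W/K)$ belongs to $\cV$. Its subalgebra generated by $e_1,\ldots,e_k$ and $1+K$ is therefore nilpotent. Since $w(1+K)=w+K$, this gives (2).
\end{proof}

In an $s$-variety, any argument of a word can be moved close to its beginning. This has the following consequence.

\begin{lem}\label{lem:moving}
A locally bounded $s$-variety is bounded along every non-decreasing function.
\end{lem}

\begin{proof}
Put $A=V\ltimes(W/K)\in\cV$, let $V'$ be the span of $e_2,\ldots,e_s$, and consider the ideal $I=V'\oplus(W/K)$. The space $I^s$ is spanned by the classes of the basic words of length at least $s-1$ whose first $s-1$ arguments lie in $V'$. As $I^s$ is an ideal, it contains the class of every word
\[
w=T^1_{e_1}T^2_{e_2}\cdots T^s_{e_s}.
\]
The ideal $K$ is invariant under rescaling the basis vectors, so it is spanned by multihomogeneous elements. Taking the component of degree one in each of $e_1,\ldots,e_s$, we find that $w$ is congruent modulo $K$ to a linear combination of words of length $s$ whose first $s-1$ arguments are $e_2,\ldots,e_s$ in some order.

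We may substitute arbitrary basis vectors into this congruence. Suppose that $e_j$ is the $i$-th argument of a basic word, where $i\geq s$. Applying the congruence to the factor of length $s$ that ends at position $i$ produces words in which $e_j$ occurs at an earlier position. By induction, every basic word involving $e_j$ is congruent modulo $K$ to a combination of basic words having $e_j$ among their first $s-1$ arguments.

Now let $g$ be non-decreasing and put $k=g(s-1)$. We have shown that every basic word involving some $e_j$ with $j>k$ lies in $K+J_g$. All other sufficiently long basic words lie in $K$ by Lemma~\ref{lem:locally.bounded}.
\end{proof}

\section{Locally finite coalgebras}\label{sec:coalgebras}

Our next aim is to show that boundedness along all functions is equivalent to local finiteness of all coalgebras. The two preparatory lemmas hold over an arbitrary field.

A \emph{coalgebra} is a vector space $C$ with a linear map $\Delta\colon C\to C\otimes C$, written $\Delta c=\sum c'\otimes c''$. A \emph{subcoalgebra} is a subspace $D$ with $\Delta D\subseteq D\otimes D$. The dual space $C^*$ is an algebra under
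\[
\langle ab,c\rangle=\sum\langle a,c'\rangle\langle b,c''\rangle .
\]
Following \cite{ACM94}, we call $C$ a \emph{$\cV$-coalgebra} if $C^*\in\cV$. The algebra $W(C^*)$ acts on $C$ from the right by
\[
cL_a=\sum\langle a,c'\rangle\,c'',\qquad cR_a=\sum\langle a,c''\rangle\,c' .
\]
We have $\langle y,cw\rangle=\langle wy,c\rangle$ for all $y\in C^*$. Hence two elements of $W(C^*)$ that act equally on $C^*$ also act equally on $C$.

\begin{lem}\label{lem:generated}
Let $c\in C$, and for $n\geq0$ let $C_n$ be the span of all $cw$, where $w$ is a word of length at most $n$. Then each $C_n$ is finite-dimensional, and $\bigcup_nC_n$ is the subcoalgebra generated by $c$. This subcoalgebra is finite-dimensional if and only if $C_n=C_{n-1}$ for some $n\geq1$.
\end{lem}

\begin{proof}
For $d\in C$, all elements $dL_a$ and $dR_a$ lie in the span of the finitely many tensor factors of $\Delta d$. This gives the first claim by induction. A subspace $D$ is invariant under all $L_a$ and $R_a$ precisely when
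$\Delta D\subseteq(C\otimes D)\cap(D\otimes C)=D\otimes D$.
The other claims follow.
\end{proof}

Let $V$ have a countable basis $(e_j)$, and let $\widehat V\supseteq V$ be the space of all formal sums $v=\sum_jv_je_j$. We call a right $W(V)$-module $Q$ \emph{discrete} if each $q\in Q$ is annihilated by $L_{e_j}$ and $R_{e_j}$ for all but finitely many $j$. In this case the formula $qT_v=\sum_jv_j\,qT_{e_j}$ extends the action to $W(\widehat V)$, and $Q^*$ becomes a left $W(\widehat V)$-module. We define a coalgebra $C(Q)=V\oplus Q$ by
\[
\Delta e_j=0,\qquad
\Delta q=\sum\nolimits_j\bigl(e_j\otimes qL_{e_j}+qR_{e_j}\otimes e_j\bigr).
\]

\begin{lem}\label{lem:construction}
If $Q$ is discrete, then $C(Q)^*\cong\widehat V\ltimes Q^*$. The subcoalgebra generated by an element $q\in Q$ contains $qW(V)$.
\end{lem}

\begin{proof}
Identify $V^*$ with $\widehat V$ by means of the basis. For $v,v'\in\widehat V$ and $\varphi,\varphi'\in Q^*$, the product $(v+\varphi)(v'+\varphi')$ vanishes on $V$ and takes the value $\varphi'(qL_v)+\varphi(qR_{v'})$ at $q\in Q$. This is the first assertion. The action of $\widehat V\subseteq C(Q)^*$ on $Q$ is the given one, so the second follows from Lemma~\ref{lem:generated}.
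\end{proof}

\begin{thm}\label{thm:criterion}
For a non-trivial variety $\cV$ over an infinite field, the following are equivalent:
\begin{enumerate}
\item Every $\cV$-coalgebra is locally finite.
\item $\cV$ is bounded along every non-decreasing function $g\colon\N\to\N$.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\Longrightarrow$(2). Consider the graded right $W$-module $Q=W/(K+J_g)$. Its component of degree $n$ is annihilated by $L_{e_j}$ and $R_{e_j}$ for $j>g(n+1)$, so $Q$ is discrete. Moreover, $QK=0$ since $K$ is a two-sided ideal.

Let $f$ be a homogeneous identity of $\cV$ of degree $d$, let $q\in Q$ have degree $n$, and let $v_1,\ldots,v_r\in\widehat V$. The element $q\,\partial_if(v_1,\ldots,v_r)$ depends only on the first $g(n+d)$ coordinates of these vectors. We may thus replace them by vectors in $V$, which shows that the element is zero. Hence $K(\widehat V)$ annihilates $Q$ and $Q^*$. By Lemmas~\ref{lem:envelope}(1) and~\ref{lem:construction}, $C(Q)$ is a $\cV$-coalgebra. It is locally finite and $Q$ is cyclic, so $Q$ is finite-dimensional. Therefore $W_n\subseteq K+J_g$ for large $n$.

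(2)$\Longrightarrow$(1). Let $C$ be a $\cV$-coalgebra, let $A=C^*$, and fix $c\in C$. With $C_n$ as in Lemma~\ref{lem:generated}, put $A_0=A$ and
\[
A_i=\{a\in A\mid C_{i-1}L_a=C_{i-1}R_a=0\}\qquad(i\geq1).
\]
These subspaces form a descending chain. They have finite codimension, because $L_a$ and $R_a$ map $C_{i-1}$ into the finite-dimensional space $C_i$. For each $i\geq1$, choose a non-empty finite list of elements of $A_{i-1}$ that spans $A_{i-1}$ modulo $A_i$. Concatenate these lists into a sequence $a_1,a_2,\ldots$, and let $g(i)$ be the total length of the first $i$ lists. Then $a_1,\ldots,a_{g(i)}$ span $A$ modulo $A_i$, and $a_j\in A_i$ for $j>g(i)$.

Let $W$ act on $C$ through the linear map $e_j\mapsto a_j$. The first of the two properties shows that $C_n=C_{n-1}+cW_n$ for all $n\geq1$, and the second shows that $cJ_g=0$. By Lemma~\ref{lem:envelope}(2), we also have $c(K\cap W_n)\subseteq C_{n-1}$. Choose $n\geq1$ with $W_n\subseteq K+J_g$. Since $K$ and $J_g$ are graded, we obtain $C_n=C_{n-1}$, and Lemma~\ref{lem:generated} completes the proof.
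\end{proof}

\section{The locally nilpotent radical}\label{sec:radical}

A variety \emph{admits the locally nilpotent radical} if each of its algebras has a largest locally nilpotent ideal, and the quotient by this ideal has no non-zero locally nilpotent ideal. We shall use the familiar equivalent condition that local nilpotency is closed under extensions within the variety: if an ideal $N$ of a member $A$ and the quotient $A/N$ are locally nilpotent, then so is $A$. Indeed, if the radical exists, then the quotient of such an algebra $A$ by its radical is locally nilpotent and hence zero. Conversely, closure under extensions makes the sum of two, and hence of all, locally nilpotent ideals locally nilpotent. It also leaves no non-zero locally nilpotent ideal in the quotient.

\begin{prop}\label{prop:radical}
Let $\cV$ be a non-trivial variety over an infinite field.
\begin{enumerate}
\item If $\cV$ admits the locally nilpotent radical, then it is locally bounded.
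\item If $\cV$ is a locally bounded $2$-variety, then it admits the locally nilpotent radical.
\end{enumerate}
\end{prop}

\begin{proof}
(1) If $A$ is metabelian, then $A^2$ and $A/A^2$ have zero multiplication. The claim therefore follows from Lemma~\ref{lem:locally.bounded}.

(2) Suppose that $A\in\cV$, and that $N$ is an ideal such that $N$ and $A/N$ are locally nilpotent. We may assume that $A$ is finitely generated, and have to show that it is nilpotent. Choose $n\geq2$ with $A^n\subseteq N$, and a surjective homomorphism $\Phi\to A$ from a free $\cV$-algebra of finite rank. The algebra $\Phi$ is graded, and its ideal $I=\Phi^n$ is spanned by the monomials of degree at least $n$. Let $a_1,\ldots,a_k$ span $\Phi$ modulo $I$.

Since $I^2$ is an ideal, $M=I/I^2$ is a $W(\Phi)$-module. The action of $L_a$ and $R_a$ on $M$ depends only on $a$ modulo $I$. Every monomial in $I$ has a submonomial of degree between $n$ and $2n-2$, so $M$ is generated by a finite-dimensional subspace $M_0$. Let $M_r$ be the span of the images of $M_0$ under the words of length at most $r$. It suffices here to use the arguments $a_1,\ldots,a_k$, so $M_r$ is finite-dimensional. By Lemmas~\ref{lem:locally.bounded} and~\ref{lem:envelope}(2), we have $M_r=M_{r-1}$ for some $r$. Hence $M$ is finite-dimensional.

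It follows by induction on the degree that $I$ is generated as an algebra by finitely many monomials, say of degree at most $m$, where $m\geq n$. The image of $I$ in $A$ is a finitely generated subalgebra of $N$. Thus $I^t$ maps to zero for some $t$. A homogeneous element of degree at least $mt$ is a linear combination of products of at least $t$ of the generators of $I$. Therefore $A^{mt}=0$.
\end{proof}

We can now prove the positive part of the conjecture.

\begin{thm}\label{thm:s.varieties}
Let $\cV$ be an $s$-variety over an infinite field, and consider the following statements:
\begin{enumerate}
\item $\cV$ admits the locally nilpotent radical.
\item Every metabelian algebra in $\cV$ is locally nilpotent.
\item Every $\cV$-coalgebra is locally finite.
\end{enumerate}
Then {\rm(1)}$\Longrightarrow${\rm(2)}$\Longleftrightarrow${\rm(3)}. If $s=2$, then all three are equivalent.
\end{thm}

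\begin{proof}
We may assume that $\cV$ is non-trivial. By Lemma~\ref{lem:locally.bounded}, statement (2) means that $\cV$ is locally bounded. Its equivalence with (3) follows from Lemma~\ref{lem:moving} and Theorem~\ref{thm:criterion}. The remaining implications are those of Proposition~\ref{prop:radical}.
\end{proof}

\section{Examples}\label{sec:examples}

We turn to the counterexamples. In this section $F$ is an arbitrary field. The first variety is affinely bounded in the linear sense: all its multiplication words can be shortened to length at most four.

\begin{thm}\label{thm:first.example}
Over every field there is a $3$-variety, defined by finitely many multilinear identities, whose coalgebras are all locally finite and which does not admit the locally nilpotent radical.
\end{thm}

\begin{proof}
Put $H_a=R_a-L_a$, and let $\cV$ be defined by the identities
\begin{gather}
L_aL_b(yz)=0,\qquad H_aH_b(yz)=0,\qquad L_aH_bL_c(yz)=L_{(ac)b}(yz),\label{eq:shorten}\\
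T_dT'_c(ab)=T_bT'_c(ad)\qquad(T,T'\in\{L,R\}).\label{eq:cube}
\end{gather}
If $I$ is an ideal of a member $A$, then $I^3$ is spanned by the elements $T'_c(ab)$ with $a,b,c\in I$. Since $ad\in I$ for every $d\in A$, the identities \eqref{eq:cube} show that $I^3$ is an ideal. So $\cV$ is a $3$-variety.

Consider a word of length five acting on $A\in\cV$. Its last factor maps $A$ into $A^2$. Expand the first four factors in terms of $L$ and $H$. By \eqref{eq:shorten}, only the patterns $LHLH$ and $HLHL$ contribute, and in each of them the factor $LHL$ can be replaced by a single $L$. Hence the word acts as a linear combination of words of length three. In the notation of Lemma~\ref{lem:generated}, we thus have $C_5=C_4$ for every element of every $\cV$-coalgebra. All $\cV$-coalgebras are therefore locally finite.

Let $B$ be the algebra with basis $e,u,v$ in which
\[
uu=v,\qquad ve=u,
\]
and all other products of basis elements are zero. Writing $a=\alpha_ae+\beta_au+\gamma_av$, we have $ab=\gamma_a\alpha_b\,u+\beta_a\beta_b\,v$. On $B^2=Fu+Fv$ the operators are given by
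\[
L_au=\beta_av,\qquad L_av=0,\qquad H_au=0,\qquad H_av=\alpha_au .
\]
Since $\beta_{(ac)b}=\beta_a\beta_c\alpha_b$, the identities \eqref{eq:shorten} hold in $B$. Furthermore, $L_dL_c(ab)=H_dH_c(ab)=0$, and
\[
L_dH_c(ab)=\beta_a\beta_b\alpha_c\beta_d\,v,\qquad
H_dL_c(ab)=\gamma_a\alpha_b\beta_c\alpha_d\,u
\]
are symmetric in $b$ and $d$. This gives \eqref{eq:cube}, so $B\in\cV$.

The ideal $I=B^2$ satisfies $I^2=Fv$ and $I^3=0$, and $B/I$ has zero multiplication. But $B$ is not nilpotent, because $u=(uu)e$. Hence local nilpotency is not closed under extensions in $\cV$.
\end{proof}

For the converse we construct varieties consisting entirely of locally nilpotent algebras. Such a variety trivially admits the radical. The idea is to arrange exterior algebras of growing rank in a row. Any fixed finite set of arguments is stopped by one of them, while a growing supply of arguments passes through all.

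Let $V=Fe_0\oplus\bigoplus_{m\geq1}F^m$, with the basis formed by $e_0$ and the standard bases of the spaces $F^m$. An element $v\in\widehat V$ has components $v_0\in F$ and $v_m\in F^m$ for $m\geq1$. Let $\Lambda_m=\bigoplus_{i=0}^m\Lambda_m^i$ be the exterior algebra of $F^m$. We denote its unit by $1_m$, and the product of the standard basis vectors by $\omega_m\in\Lambda_m^m$. On the space $P=\bigoplus_{m\geq1}\Lambda_m$ we define operators $\ta_v$ and $\tb_v$, written on the right, by
\begin{gather*}
p\,\ta_v=p\wedge v_m\quad(p\in\Lambda_m),\\
\omega_m\tb_v=v_0\,1_{m+1},\qquad p\,\tb_v=0\quad(p\in\Lambda_m^i,\ i<m).
\end{gather*}
They depend linearly on $v$, and their restrictions to $\Lambda_m$ depend only on $v_0$ and $v_m$. Applying $\ta$ with the $m$ standard basis vectors of $F^m$, followed by $\tb_{e_0}$, takes $1_m$ to $1_{m+1}$.

\begin{thm}\label{thm:second.example}
Over every field there is a variety of commutative, metabelian, locally nilpotent algebras that has a coalgebra which is not locally finite.
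\end{thm}

\begin{proof}
Make $P$ a discrete $W(V)$-module by letting both $L_v$ and $R_v$ act as $\ta_v+\tb_v$. The submodule generated by $1_1$ contains every $1_m$. By Lemma~\ref{lem:construction}, the coalgebra $C(P)$ is not locally finite, and its dual is the commutative metabelian algebra $A=\widehat V\ltimes P^*$.

Consider a non-zero product of operators $\ta_v$ and $\tb_v$ whose arguments come from a set of $k$ vectors. Every run of consecutive letters $\ta$ has length at most $k$. A run enclosed by two letters $\tb$ must pass through an entire algebra $\Lambda_m$, so it has length $m\geq1$, and the next enclosed run has length $m+1$. Hence there are at most $k$ enclosed runs and at most $k+1$ letters $\tb$. The length of the product is therefore at most
\begin{equation}\label{eq:length}
k(k+2)+k+1<(k+2)^2 .
\end{equation}
A non-zero monomial of degree $n\geq2$ in $k$ elements of $A$ is obtained by applying a word of length $n-2$ to an element of $P^*$. Only the $\widehat V$-components of its arguments matter. So every monomial of degree at least $(k+2)^2+2$ in $k$ variables is an identity of $A$. The variety generated by $A$ has the required properties.
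\end{proof}

This argument uses infinitely many identities. To obtain a finite basis, we record the lengths of the runs in scalar factors, so that relations of bounded length force them to increase.

\begin{thm}\label{thm:third.example}
Suppose that $F^\times$ contains an element $\zeta$ of infinite order, as is the case in characteristic zero. Then there is a finitely based variety of metabelian, locally nilpotent algebras that has a coalgebra which is not locally finite.
\end{thm}

\begin{proof}
We introduce two further families of operators on $P$ by
\[
p\,\ts_v=\zeta^{i}\,p\,\ta_v,\qquad p\,\tm_v=\zeta^{m-1}\,p\,\ta_v\qquad(p\in\Lambda_m^i).
\]
The definitions give the relations
\begin{gather}
\ta\ts=\zeta\,\ts\ta,\qquad \tm\ts=\zeta\,\ts\tm,\qquad \ta\tm=\tm\ta,\label{eq:swap}\\
\tb\ts=\tb\ta,\qquad \ts\tb=\tm\tb,\qquad \ta\tb\tm=\zeta\,\tm\tb\ta,\qquad \tb\tb=0,\label{eq:boundary}\\
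\tx_v\ty_v=0\qquad(\tx,\ty\in\{\ta,\ts,\tm\}).\label{eq:alternate}
\end{gather}
In \eqref{eq:swap} and \eqref{eq:boundary}, both sides carry the same arbitrary arguments in the same order. For instance, the first relation means $\ta_v\ts_{v'}=\zeta\,\ts_v\ta_{v'}$.

\emph{The variety.} Assign to the letters $\ta,\tb,\ts,\tm$ the four \emph{code patterns}
\[
LLR^{j}LR^{5-j}\qquad(j=1,2,3,4),
\]
each of length eight. We now read a letter as the word with the corresponding pattern, so that it takes eight arguments. The last of these is called its \emph{main argument}. Then \eqref{eq:swap} and \eqref{eq:boundary} become multilinear relations between words in $L$ and $R$, again with the same arguments in the same order on both sides. We read \eqref{eq:alternate} as saying that $\tx\ty$ vanishes whenever the two main arguments are equal. We add the following relations:
\begin{enumerate}
\item[(i)] A word of length $15$ is zero if its pattern has no code pattern as a factor.
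\item[(ii)] A word of length $16$ is zero if the first half of its pattern is a code pattern and the second half is not.
\end{enumerate}
Altogether we have finitely many relations $r(x_1,\ldots,x_n)=0$. Let $\cV$ be defined by the metabelian identity and the identities $r(x_1,\ldots,x_n)(yz)=0$.

\emph{Local nilpotency.} Let $A\in\cV$ be generated by $k$ elements. All the relations hold for the operators on $A^2$. As $A$ is metabelian, it suffices to show that every sufficiently long word with arguments among the generators annihilates $A^2$. By (i) and (ii), a word of length $15+8n$ that does not annihilate $A^2$ contains a product of $n$ consecutive letters. We therefore only need to bound the length of a non-zero product of letters.

By a run we now mean a maximal factor without $\tb$. If the letters of a run and their other arguments are fixed, then \eqref{eq:alternate} shows that the run is an alternating function of the main arguments. So every run has length at most $k$. A run enclosed by two letters $\tb$ is non-empty, since $\tb\tb=0$.

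Within an enclosed run, \eqref{eq:swap} allows us to permute the letters at the cost of non-zero scalars, while the arguments stay in place. We can move a letter $\tm$ to the end and turn it into $\ts$, and we can move a letter $\ts$ to the front and turn it into $\ta$. Hence we may assume that all enclosed runs consist of letters $\ta$. For $n\geq1$, the same relations give
\begin{equation}\label{eq:measure}
\tb\,\tm\,\ta^{n-1}\tb=\tb\,\ta^{n-1}\tm\,\tb=\tb\,\ta^{n-1}\ts\,\tb
=\zeta^{n-1}\,\tb\,\ts\,\ta^{n-1}\tb=\zeta^{n-1}\,\tb\,\ta^{n}\tb .
\end{equation}
Consider two successive enclosed runs, that is, a factor $w=\tb\,\ta^n\tb\,\ta^{n'}\tb$. Using \eqref{eq:measure} twice and the relation $\ta\tb\tm=\zeta\,\tm\tb\ta$ once, we obtain
\[
\zeta^{n'-1}w=\tb\,\ta^n\tb\,\tm\,\ta^{n'-1}\tb
=\zeta\,\tb\,\ta^{n-1}\tm\,\tb\,\ta^{n'}\tb=\zeta^{n}w .
\]
Since $w\neq0$ and $\zeta$ has infinite order, $n'=n+1$. Thus there are at most $k$ enclosed runs, and \eqref{eq:length} bounds the number of letters. So $A$ is nilpotent.

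\emph{The coalgebra.} Let $\Pi$ be the set of proper prefixes of the code patterns, including the empty prefix $\varepsilon$. Let $Q$ be the direct sum of copies $P\otimes\pi$ of $P$, indexed by $\pi\in\Pi$. For $T\in\{L,R\}$ and $v\in\widehat V$, define
\[
(p\otimes\pi)T_v=
\begin{cases}
v_0\,p\otimes\pi T&\text{if }\pi T\in\Pi,\\
p\,\tx_v\otimes\varepsilon&\text{if $\pi T$ is the code pattern of the letter $\tx$},\\
0&\text{otherwise}.
\end{cases}
\]
This is a discrete $W(V)$-module together with its extension to $W(\widehat V)$. A word with pattern $\tau$ annihilates $P\otimes\pi$ unless $\pi\tau$ is a prefix of a concatenation of code patterns. In such a concatenation, $LL$ occurs only at the beginning of a code pattern. It follows that (i) and (ii) hold on $Q$, and that a word with a code pattern annihilates $P\otimes\pi$ for $\pi\neq\varepsilon$.

On $P\otimes\varepsilon$, the word that encodes $\tx$ acts as the operator $\tx_v$, where $v$ is its main argument, multiplied by the $e_0$-components of its other seven arguments. These scalar factors are the same on both sides of each relation. Hence the encoded relations \eqref{eq:swap}--\eqref{eq:alternate} hold on $Q$ as well.

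In the algebra $C(Q)^*\cong\widehat V\ltimes Q^*$, every product $yz$ lies in $Q^*$. The action of a word on $Q^*$ depends only on the $\widehat V$-components of its arguments, and is the transpose of its action on $Q$. So $C(Q)$ is a $\cV$-coalgebra. Finally, taking $e_0$ for all arguments other than the main ones, we see that the submodule generated by $1_1\otimes\varepsilon$ contains every $1_m\otimes\varepsilon$. By Lemma~\ref{lem:construction}, $C(Q)$ is not locally finite.
\end{proof}

The last proof does not cover algebraic extensions of finite fields. For these fields we do not know whether the variety in Theorem~\ref{thm:second.example} can be chosen finitely based.

\section{Applications}\label{sec:applications}

Let $F$ again be infinite. Associative algebras and alternative algebras form $2$-varieties, and Jordan algebras in characteristic different from $2$ form a $3$-variety. All three admit the locally nilpotent radical, see \cite{ZSSS82}. Theorem~\ref{thm:s.varieties} thus gives a common proof, over infinite fields, of the fundamental theorem of coalgebras and of its extensions in \cite{ACM94}.

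The theorem also applies to every subvariety of an $s$-variety whose coalgebras are not all locally finite. For Lie algebras it shows that there is just one obstruction.

\begin{prop}
For a variety $\cV$ of Lie algebras over an infinite field, the following are equivalent:
\begin{enumerate}
\item Every $\cV$-coalgebra is locally finite.
\item $\cV$ admits the locally nilpotent radical.
\item $\cV$ does not contain the two-dimensional non-abelian Lie algebra.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $\cV$ is non-trivial. It is a $2$-variety, so by Theorem~\ref{thm:s.varieties} and Lemma~\ref{lem:locally.bounded} both (1) and (2) are equivalent to local boundedness. They imply (3), since the two-dimensional non-abelian Lie algebra is metabelian and not nilpotent.

Conversely, suppose that $\cV$ is not locally bounded. The Lie identities give $L_v+R_v\in K$ and $L_uL_v-L_vL_u\in K$ for all $u,v\in V$. Thus $W/K$ is commutative and generated by the elements $L_{e_j}$. If some power of $L_{e_1}$ belonged to $K$, then so would the same power of each $L_{e_j}$, and condition (2) of Lemma~\ref{lem:locally.bounded} would hold. Hence no such power lies in $K$, and the graded algebra $W(Fe_1)/K(Fe_1)$ is the polynomial ring in $L_{e_1}$. It has a one-dimensional module $M$ on which $L_{e_1}=-R_{e_1}$ acts as the identity. By Lemma~\ref{lem:envelope}(1), the two-dimensional non-abelian Lie algebra $Fe_1\ltimes M$ belongs to $\cV$.
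\end{proof}

\end{document}
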